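\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{corol}[theor]{Corollary}
\newtheorem{remar}[theor]{Remark}
\newtheorem{guess}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\K}{K\"ahler\ }

\begin{document}
\title[]{Ricci-flat K\"ahler metrics with a constant TYZ coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Loi, Salis and Zuddas conjectured that a Ricci-flat \K metric in complex dimension $n$ is flat if the coefficient $a_{n+1}$ of its TYZ expansion vanishes. They proved this for ALE and for radial surfaces.

We show that any single coefficient $a_j$, $j\geq 2$, together with finitely many derivatives of the curvature at one point, controls the curvature of a Ricci-flat metric on a whole ball (see Theorem \ref{main1}). We deduce the conjecture, in every dimension and for every $a_j$, for complete metrics with faster than quadratic curvature decay, ALE metrics included (see Theorem \ref{main2}). We also prove it for the generic member of a large class of families of compact Calabi--Yau manifolds (see Theorem \ref{main3}). In particular the Szeg\H{o} kernel of the circle bundle over a generic Calabi--Yau hypersurface has a logarithmic term.
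\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
A basic problem in the quantization of \K manifolds is to understand how much of a metric is determined by its Bergman functions. Let $(M,g)$ be a compact polarized \K manifold of complex dimension $n$, and let $\epsilon_{mg}$ be the Bergman function of the $m$-th power of the polarization. It has the \emph{Tian--Yau--Zelditch (TYZ) expansion} \cite{Ze}
$$\epsilon_{mg}(x)\sim\sum_{j=0}^\infty a_j(x)m^{n-j},\qquad a_0=1.$$
Each $a_j$ is a universal polynomial in the curvature tensor $R$ and its covariant derivatives \cite{Lu}. It is therefore defined for every \K metric, and $a_j(\lambda g)=\lambda^{-j}a_j(g)$. For a Ricci-flat metric Lu's formulas give
\begin{equation}\label{lu}
a_1=0,\qquad a_2=\frac1{24}|R|^2,\qquad a_3=\frac1{48}\Delta|R|^2 .
\end{equation}

The coefficients of index $j>n$ have a special meaning. Lu and Tian \cite{LT} proved that they all vanish if the Szeg\H{o} kernel of the unit circle bundle has no logarithmic term. The converse was proved recently (see \cite{EXX}). In \cite{LSZ} Loi, Salis and Zuddas proposed the following statements.

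\begin{guess}\label{guess1}
Every projectively induced Ricci-flat \K metric is flat.
\end{guess}

\begin{guess}\label{guess2}
In complex dimension $n$, every Ricci-flat \K metric with $a_{n+1}=0$ is flat.
\end{guess}

For Conjecture \ref{guess1}, which is not treated here, the reader is referred to \cite{LSZ}, \cite{LZZ2} and \cite{Zed}. Conjecture \ref{guess2} was verified for the Taub--NUT metrics in \cite{LZZ1}, and for radial surfaces and complete ALE surfaces in \cite{LSZ}. See also \cite{Cr} for the TYZ coefficients of hyperk\"ahler four-manifolds. All this work concerns $n=2$, where by (\ref{lu}) the equation $a_3=0$ says that $|R|^2$ is harmonic. In higher dimension $a_{n+1}=0$ is a nonlinear equation of order $2n-2$ in the curvature, and this Liouville argument is not available.

Our first result is an a priori estimate which replaces it.

\begin{theor}\label{main1}
For all $n\geq2$ and $j\geq2$ there exist $\varepsilon,C>0$ with the following property. Let $B(p,r)$ be a ball with compact closure in an $n$-dimensional Ricci-flat \K manifold, and set
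$$\eta=\sum_{i=0}^{j-3}r^{i+2}|\nabla^iR(p)|+r^j\sup_{B(p,r)}|a_j|^{1/2}.$$
If $\eta\leq\varepsilon$, then $|R|\leq C\eta\, r^{-2}$ on $B(p,r/2)$.
\end{theor}

The sum is empty for $j=2$. Notice that no curvature bound is assumed away from the point $p$, and that nothing is assumed about volume or injectivity radius.

For complete metrics we obtain the following.

\begin{theor}\label{main2}
Let $(M,g)$ be a complete non-flat Ricci-flat \K manifold of dimension $n\geq2$, and let $o\in M$. Assume that one of the following conditions holds:
\begin{itemize}
\item[1.] there exist $\delta>0$ and points $x_\nu$, with $d_\nu=d(o,x_\nu)\to\infty$, such that
$$d_\nu^2\sup_{B(x_\nu,\delta d_\nu)}|R|\to0;$$
\item[2.] $g$ has Euclidean volume growth, and the singular set of some tangent cone at infinity is nonempty and has Hausdorff dimension greater than $2n-6$.
\end{itemize}
Then none of the coefficients $a_j$, $j\geq2$, is constant. In particular $a_{n+1}\not\equiv0$.
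\end{theor}

Condition 1 holds whenever the curvature decays faster than quadratically, for instance for ALE metrics of any dimension and for ALF metrics. It also holds whenever the volume growth is Euclidean and a tangent cone at infinity is of the form $\C^n/\Gamma$. This includes Joyce's QALE metrics \cite{J} and the non-flat metrics on $\C^3$ with tangent cone $\C\times\C^2/\mathbb Z_2$ constructed in \cite{Li}, \cite{CR}, \cite{Sz}. For $n=3$, condition 2 covers every tangent cone with a singular point other than its vertex.

Our third result concerns compact manifolds. By a \emph{Calabi--Yau variety} we mean a normal projective variety $X$ with canonical singularities and trivial canonical sheaf. A \emph{smoothing} of $X$ is a flat polarized family over a disc with normal total space, trivial relative canonical sheaf, central fibre $X$ and all other fibres smooth.

\begin{theor}\label{main3}
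Let $X$ be a Calabi--Yau variety such that at least one of its singular points is a quotient singularity. Let $\mathcal P$ be either
\begin{itemize}
\item[1.] the \K cone of a projective crepant resolution of $X$, or
\item[2.] a connected complex manifold which is the base of a smooth polarized family of Calabi--Yau manifolds, having among its members the smooth fibres of a smoothing of $X$.
\end{itemize}
Denote by $g_t$ the Ricci-flat metric corresponding to $t\in\mathcal P$. Then, for every $j\geq2$, the set of $t$ for which $a_j(g_t)$ is constant is a proper real analytic subset of $\mathcal P$.
\end{theor}

The assumption on $X$ is automatic if its singular locus has codimension two, since a canonical singularity is transversally Du Val at a general point of such a component. Case 1 applies, for example, to the Hilbert schemes of points of a projective K3 surface and to the crepant resolutions of projective Calabi--Yau orbifolds. Case 2 gives:

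\begin{corol}\label{hyp}
Let $n\geq2$. Outside a proper real analytic subset of the space of smooth hypersurfaces of degree $n+2$ in $\CP^{n+1}$, the Ricci-flat metric in the hyperplane class has $a_{n+1}\not\equiv0$. The Szeg\H{o} kernel of its unit circle bundle therefore has a nonzero logarithmic term.
\end{corol}

These results do not settle Conjecture \ref{guess2}. They do not cover metrics asymptotic to a non-flat cone with smooth link, and in the compact case they do not show that the exceptional analytic set is empty.

The main point of the proof is that, for a Ricci-flat metric, the part of $a_j$ which is quadratic in the curvature is \emph{positive definite}. We compute it from the Laplace integral description of the coefficients (see \cite{En}, \cite{Lo}, and \cite{Xu} for a closed formula in terms of graphs). A second-order term was used in a similar spirit by Hirachi \cite{Hi} to detect the logarithmic singularity of the Bergman kernel of ellipsoids.

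The paper is organized as follows. In Section 2 we compute the quadratic part of $a_j$ by means of Calabi's diastasis function. Section 3 contains the proof of Theorem \ref{main1} and its consequences for degenerating sequences. Theorems \ref{main2} and \ref{main3} are proved in Section 4.

\section{TYZ coefficients of Ricci-flat metrics}
A Ricci-flat \K metric $g$ is real analytic. Around each point $p$ there are therefore \emph{Bochner coordinates} \cite{Cal}, in which the diastasis function reads
$$D_p(z)=|z|^2+\varphi(z),\qquad \varphi=\sum_{k,l\geq2}\varphi_{kl},$$
where $\varphi_{kl}$ is a polynomial of bidegree $(k,l)$ in $(z,\bar z)$. We write $\varphi_d=\sum_{k+l=d}\varphi_{kl}$, and we let $H=(\partial_\alpha\bar\partial_\beta\varphi)$, so that $(g_{\alpha\bar\beta})=I+H$.

The function $\log\det(I+H)$ is pluriharmonic, and its Taylor series has no purely holomorphic or antiholomorphic terms. Hence it vanishes. Setting $\Delta_0=\sum_\alpha\partial_\alpha\bar\partial_\alpha$, we get
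\begin{equation}\label{MA}
\det(I+H)=1,\qquad \Delta_0\varphi=\frac12\operatorname{tr}H^2-\frac13\operatorname{tr}H^3+\cdots .
\end{equation}

For a polynomial $F$ in $(z,\bar z)$ consider the Gaussian averages
$$\langle F\rangle_m=\Big(\frac m\pi\Big)^n\int_{\C^n}F\,e^{-m|z|^2},\qquad \langle F\rangle=\langle F\rangle_1,\qquad \|F\|^2=\langle|F|^2\rangle .$$
In this section a polynomial is called harmonic if it is annihilated by $\Delta_0$.

\begin{lem}\label{gauss}
The following hold.
\begin{itemize}
\item[(a)] If $F$ is homogeneous of degree $2s$, then $\langle F\rangle_m=m^{-s}\langle F\rangle$ and $\langle\Delta_0F\rangle=s\langle F\rangle$. Homogeneous polynomials of odd degree have zero average.
\item[(b)] Harmonic polynomials of different bidegrees are orthogonal.
\item[(c)] If $F$ is harmonic of bidegree $(k,l)$, then $\sum_{\alpha,\beta}\|\partial_\alpha\bar\partial_\beta F\|^2=kl\,\|F\|^2$.
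\end{itemize}
\end{lem}

\begin{proof}
Wick's formula reads $\langle F\rangle=(e^{\Delta_0}F)(0)$, and this gives (a). Apply it to a product $F\bar G$ with $F$ and $G$ harmonic. The contractions internal to one factor vanish, so
\begin{equation}\label{fischer}
\langle F\bar G\rangle=\sum_{A,B}\frac1{A!\,B!}\,\partial^A\bar\partial^BF(0)\,\overline{\partial^A\bar\partial^BG(0)},
\end{equation}
where $A,B$ run over all multi-indices. Since derivatives of harmonic polynomials are harmonic, both (b) and (c) follow from (\ref{fischer}).
\end{proof}

Fix $j\geq2$. Only finitely many Taylor coefficients of $\varphi$ will occur below. Choose $N=N(n,j)$ such that all of them have degree at most $N+4$, and set
$$\kappa=\max_{0\leq i\leq N}|\nabla^iR(p)|.$$
We assume $\kappa\leq1$. The constants implied by the symbol $O$ depend only on $n$ and $j$.

In Bochner coordinates each component of $\nabla^iR(p)$ is, up to sign, a derivative of order $i+4$ of $\varphi_{i+4}$, plus terms at least quadratic in the coefficients of $\varphi_4,\dots,\varphi_{i+3}$. Every coefficient of $\varphi_{i+4}$ occurs in this way. By induction on the degree we obtain
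\begin{equation}\label{jets}
\varphi_d=O(\kappa),\qquad |\nabla^{d-4}R(p)|\leq C\|\varphi_d\|+O(\kappa^2).
\end{equation}

Write $\varphi_{kl}=\psi_{kl}+|z|^2\chi_{kl}$ with $\psi_{kl}$ harmonic. By (\ref{MA}) we have $\Delta_0\varphi_{kl}=O(\kappa^2)$. The linear map $\chi\mapsto\Delta_0(|z|^2\chi)$ is injective, and therefore
\begin{equation}\label{harm}
\varphi_{kl}=\psi_{kl}+O(\kappa^2).
\end{equation}
The next lemma is the basis of all our results.

\begin{lem}\label{key}
With the above notation,
\begin{equation}\label{quad}
a_j(p)=\sum_{\substack{k+l=j+2\\ k,l\geq2}}\frac{(k-1)(l-1)}{2(j+1)}\,\|\psi_{kl}\|^2+O(\kappa^3).
\end{equation}
\end{lem}

\begin{proof}
Let $a_i(p,\bar z)$ be the polarization of the real analytic function $a_i$, with first variable fixed at $p$, and set
$$A=\sum_{i\geq0}a_i(p,\bar z)\,m^{-i}.$$
We use the local reproducing property of the Bergman expansion (\cite{BBS}, see also \cite{En}, \cite{Lo}). For a holomorphic function $u$ and a small neighbourhood $U$ of $p$, it says that
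$$u(p)\sim\Big(\frac m\pi\Big)^n\int_U u\,A\,e^{-mD_p}\det(g_{\alpha\bar\beta})$$
as asymptotic series in $1/m$, the integral being taken with respect to Lebesgue measure. Taking $u=1$ and using (\ref{MA}), we get
\begin{equation}\label{repr}
\langle A\,e^{-m\varphi}\rangle_m=1,
\end{equation}
where $A$ and the exponential are expanded in Taylor series. Since $\varphi$ vanishes to order four, each factor $m\varphi$ lowers the order in $m$ by at least one. So only finitely many terms contribute to each power of $1/m$. All estimates below refer to the coefficients of $m^{-1},\dots,m^{-j}$.

For $i\geq1$ the Taylor coefficients of $a_i(p,\bar z)$ are polynomials without constant term in those of $\varphi$. Hence they are $O(\kappa)$.

For a multi-index $B\neq0$ we have $\langle\bar z^B\rangle_m=0$. Moreover $\langle\bar z^B\psi_{kl}\rangle_m=0$ by Lemma \ref{gauss}(b), because $l\geq2$. By (\ref{harm}) it follows that $\langle\bar z^Be^{-m\varphi}\rangle_m=O(\kappa^2)$. In the same way,
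$$\langle e^{-m\varphi}\rangle_m=1+\sum_{i\geq1}b_im^{-i},\qquad b_i=O(\kappa^2).$$
Thus the nonconstant Taylor terms of $A$ contribute $O(\kappa^3)$ to (\ref{repr}), and so do the products $a_i(p)b_{i'}$ with $i,i'\geq1$. This gives $a_j(p)=-b_j+O(\kappa^3)$. By Lemma \ref{gauss}(a),
\begin{equation}\label{aj}
a_j(p)=\langle\varphi_{2j+2}\rangle-\frac12\sum_{d+d'=2j+4}\langle\varphi_d\,\varphi_{d'}\rangle+O(\kappa^3).
\end{equation}

The polynomials $\varphi_d$ are real. By (\ref{harm}) and Lemma \ref{gauss}(b), only $d=d'=j+2$ contributes to the sum, up to $O(\kappa^3)$:
\begin{equation}\label{second}
\sum_{d+d'=2j+4}\langle\varphi_d\,\varphi_{d'}\rangle=\sum_{k+l=j+2}\|\psi_{kl}\|^2+O(\kappa^3).
\end{equation}

To compute the first term of (\ref{aj}), take the part of degree $2j$ of (\ref{MA}):
$$\Delta_0\varphi_{2j+2}=\frac12\sum_{d+d'=2j+4}\ \sum_{\alpha,\beta}\partial_\alpha\bar\partial_\beta\varphi_d\ \overline{\partial_\alpha\bar\partial_\beta\varphi_{d'}}+O(\kappa^3).$$
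Averaging, and using (\ref{harm}) and the three parts of Lemma \ref{gauss}, we find
\begin{equation}\label{first}
(j+1)\langle\varphi_{2j+2}\rangle=\frac12\sum_{k+l=j+2}kl\,\|\psi_{kl}\|^2+O(\kappa^3).
\end{equation}
When $k+l=j+2$ one has $kl-(j+1)=(k-1)(l-1)$. So (\ref{quad}) follows by inserting (\ref{second}) and (\ref{first}) in (\ref{aj}).
\end{proof}

\begin{remar}\rm
By (\ref{fischer}), for $j=2$ the sum in (\ref{quad}) is $\frac16\cdot\frac14|R|^2$. For $j=3$ it is $\frac1{24}|\nabla^{1,0}R|^2$ up to $O(\kappa^3)$. Both values agree with (\ref{lu}).
\end{remar}

\begin{corol}\label{ineq}
There is a constant $C=C(n,j)$ such that, at every point of a Ricci-flat \K manifold where $\kappa\leq1$,
$$|\nabla^{j-2}R|^2\leq C\big(|a_j|+\kappa^3\big).$$
\end{corol}

\begin{proof}
All the coefficients in (\ref{quad}) are positive. Combine this with (\ref{jets}) and (\ref{harm}) for $d=j+2$.
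\end{proof}

\section{Proof of Theorem \ref{main1}}
We need the standard derivative estimates for Ricci-flat metrics, in a form which is linear in the curvature bound.

\begin{lem}\label{deriv}
Let $B(x,s)$ be a ball with compact closure in a Ricci-flat manifold of real dimension $2n$. If $|R|\leq Ks^{-2}$ on $B(x,s)$, with $K\leq1$, then
$$s^{i+2}|\nabla^iR(x)|\leq C(n,i)\,K\qquad\text{for all }i\geq 0.$$
\end{lem}

\begin{proof}
Rescale so that $s=1$, and pull the metric back by $\exp_x$ to a ball of uniform radius in the tangent space. The pulled-back metric has bounded curvature and a uniform lower bound for the injectivity radius at the origin. Being Einstein, it has uniform $C^\infty$ bounds in harmonic coordinates on a smaller ball of uniform radius. The equation $\Delta R=R*R$ can then be regarded as a linear elliptic system for $R$ with uniformly bounded coefficients, and the interior Schauder estimates apply.
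\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
For $j=2$ the statement follows from (\ref{lu}), so let $j\geq3$. By scaling we can assume $r=1$. Write $d(x)=d(p,x)$, and for $t\in[0,1]$ define
$$Q(t)=\max_{d(x)\leq t}\,(t-d(x))^2|R(x)|.$$
The function $Q$ is continuous and $Q(0)=0$. We claim that there are constants $\theta,C_1>0$, depending only on $n$ and $j$, such that
\begin{equation}\label{boot}
Q(t)\leq\theta\quad\Longrightarrow\quad Q(t)\leq C_1\big(\eta+Q(t)^{3/2}\big).
\end{equation}

Fix $t$ with $Q=Q(t)\leq\theta$, where $\theta\leq 1$. Let $d(x)<t$ and set $s=(t-d(x))/2$. On $B(x,s)$ we have $t-d\geq s$, and hence $|R|\leq Qs^{-2}$. By Lemma \ref{deriv}, the quantity $\kappa$ of the metric $s^{-2}g$ at $x$ is at most $CQ$. This is at most $1$ if $\theta$ is small. Corollary \ref{ineq}, applied to $s^{-2}g$, gives
$$s^{2j}|\nabla^{j-2}R(x)|^2\leq C\big(s^{2j}|a_j(x)|+Q^3\big),$$
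and consequently
\begin{equation}\label{top}
|\nabla^{j-2}R(x)|\leq C\eta+CQ^{3/2}(t-d(x))^{-j}.
\end{equation}

Let $\gamma:[0,d]\to M$ be a minimizing unit speed geodesic from $p$ to $x$, where $d=d(x)$. Taylor's formula for $R$ in a parallel frame along $\gamma$ gives
$$|R(x)|\leq\sum_{i=0}^{j-3}\frac{d^i}{i!}|\nabla^iR(p)|+\int_0^d\frac{(d-\tau)^{j-3}}{(j-3)!}\,|\nabla^{j-2}R(\gamma(\tau))|\,d\tau .$$
We insert (\ref{top}) and use $d-\tau\leq t-\tau\leq 1$:
$$|R(x)|\leq C\eta+CQ^{3/2}\int_0^d(t-\tau)^{-3}d\tau\leq C\eta+CQ^{3/2}(t-d)^{-2}.$$
Multiplying by $(t-d)^2$ and taking the supremum over $x$ proves (\ref{boot}).

Decrease $\theta$ so that $C_1\theta^{1/2}\leq\frac12$, and set $\varepsilon=\theta/(4C_1)$. If $\eta\leq\varepsilon$, then (\ref{boot}) shows that $Q(t)\leq\theta$ implies $Q(t)\leq2C_1\eta\leq\theta/2$. By continuity $Q(t)\leq2C_1\eta$ for all $t\in[0,1]$. Taking $t=1$ we get $|R|\leq8C_1\eta$ on $B(p,1/2)$.
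\end{proof}

We now show that a bound on one coefficient prevents the formation of orbifold singularities.

\begin{lem}\label{orb}
Let $\Gamma\subset SO(2n)$ be a nontrivial finite group, and let $\tilde g$ be a smooth $\Gamma$-invariant metric on a ball $B\subset\R^{2n}$ centered at $0$. Let $B^\circ\subset B$ be the set of points with trivial stabilizer, and let $g_\infty$ be the quotient metric on $B^\circ/\Gamma$.

Let $(M_\nu,g_\nu)$ be complete $n$-dimensional Ricci-flat \K manifolds. Assume that for every open set $V\Subset B^\circ/\Gamma$ there are open embeddings $F_\nu:V\to M_\nu$, defined for large $\nu$, such that $F_\nu^*g_\nu\to g_\infty$ smoothly. Then, for every $j\geq2$,
$$\sup_{M_\nu}|a_j(g_\nu)|\to\infty .$$
\end{lem}

\begin{proof}
Suppose that $|a_j(g_\nu)|\leq\Lambda$ along a subsequence. After shrinking $B$, the curvature of $\tilde g$ and its first $j-3$ derivatives are bounded by a constant $\Lambda'$. Fix $r>0$ such that
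$$\Lambda'\sum_{i=0}^{j-3}r^{i+2}+r^j\Lambda^{1/2}<\varepsilon,$$
where $\varepsilon$ is given by Theorem \ref{main1}.

The fixed spaces of the nontrivial elements of $\Gamma$ have codimension at least two, so their complement in $\R^{2n}$ is connected. Choose a vector $v$ in this complement, an element $\sigma\neq1$ of $\Gamma$, and a smooth path $c$ in the complement from $v$ to $\sigma v$. For small $t>0$ the path $tc$ projects to a loop $c_t$ in $B^\circ/\Gamma$ of length $O(t)$. As $t\to0$, the parallel transport of $\tilde g$ along $tc$ tends to the identity matrix. Hence the holonomy of $g_\infty$ around $c_t$ tends to $\sigma^{-1}\neq1$.

Fix a small $t_0>0$ and a small closed ball $W\subset B^\circ$ around $t_0v$ which projects injectively to the quotient. We choose them so that, for $0<t<t_0$, every point of $W$ is joined to $tv$ by a path of length less than $r/4$ inside the union of $W$ and the segment $[tv,t_0v]$.

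Given a small $t$, let $V$ contain $c_t$ and the projections of $W$ and of this segment. Let $x_\nu\in M_\nu$ be the point corresponding to $tv$ under $F_\nu$. For large $\nu$, Theorem \ref{main1} applies at $x_\nu$ and gives
$$|R|\leq C\varepsilon r^{-2}\quad\text{on }B(x_\nu,r/2).$$
The ball $B(x_\nu,r/2)$ contains the image of $W$, so its volume is bounded below independently of $t$ and $\nu$. By the Cheeger--Gromov--Taylor estimate \cite{CGT}, these two bounds give a lower bound for the injectivity radius at $x_\nu$, again independent of $t$ and $\nu$.

If $t$ is small, the loop $F_\nu\circ c_t$ therefore lies in a normal ball around $x_\nu$. Contracting it along radial geodesics, we obtain a disc of area $O(t^2)$ on which the curvature is uniformly bounded. Its holonomy thus differs from the identity by $O(t^2)$, uniformly in $\nu$. Letting $\nu\to\infty$ and then $t\to0$ we get $\sigma=1$, a contradiction.
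\end{proof}

Let $Y$ be a pointed Gromov--Hausdorff limit of complete $n$-dimensional Ricci-flat \K manifolds $(M_\nu,g_\nu,p_\nu)$ which is \emph{noncollapsed}, i.e.\ the volumes of the balls $B(p_\nu,1)$ are bounded below. We recall the following facts.
\begin{itemize}
\item[(i)] The convergence is smooth on the regular set of $Y$. Every tangent cone is a metric cone and is itself a noncollapsed limit of rescalings of the $g_\nu$. The set $S_k$ of points at which no tangent cone splits off $\R^{k+1}$ has Hausdorff dimension at most $k$ \cite{CC}.
\item[(ii)] The Euclidean factor of a tangent cone has even dimension \cite{CCT}.
\item[(iii)] The singular set of $Y$ coincides with $S_{2n-4}$ \cite{CN}.
\end{itemize}

\begin{corol}\label{codim}
If $|a_j(g_\nu)|\leq\Lambda$ for some $j\geq2$ and all $\nu$, then the singular set of $Y$ has Hausdorff dimension at most $2n-6$, and it is empty when $n=2$.
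\end{corol}

\begin{proof}
Otherwise there is a singular point outside $S_{2n-6}$. By (ii) and (iii), it has a non-Euclidean tangent cone of the form $\R^{2n-4}\times C(\Sigma)$. Applying (iii) to this cone shows that $\Sigma$ is smooth. Hence $\Sigma$ is a compact Einstein three-manifold with Einstein constant $2$, that is, $\Sigma=S^3/\Gamma$ with $\Gamma\subset SO(4)$ nontrivial.

By (i), suitable rescalings $\lambda_\nu g_\nu$, with $\lambda_\nu\to\infty$, converge smoothly to this flat orbifold on its regular set. Since $|a_j(\lambda_\nu g_\nu)|\leq\lambda_\nu^{-j}\Lambda$, this contradicts Lemma \ref{orb}.
\end{proof}

\section{Proof of Theorem \ref{main2} and Theorem \ref{main3}}
\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that $a_j$ is constant for some $j\geq2$.

Assume condition 1. By Lemma \ref{deriv}, for every $i\geq0$,
\begin{equation}\label{decay}
d_\nu^{\,i+2}|\nabla^iR(x_\nu)|\to0 .
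\end{equation}
In particular $a_j(x_\nu)\to0$, so $a_j\equiv0$. Apply Theorem \ref{main1} with $p=x_\nu$ and $r=4d_\nu$. By (\ref{decay}) the corresponding quantities $\eta_\nu$ tend to zero. Any given point $q\in M$ lies in $B(x_\nu,2d_\nu)$ for large $\nu$, and so
$$|R(q)|\leq C\eta_\nu(4d_\nu)^{-2}\to0 .$$
Hence $g$ is flat, contrary to the hypothesis.

Assume condition 2. The tangent cone is a noncollapsed limit of metrics $\lambda_\nu g$ with $\lambda_\nu\to0$. The convergence is smooth near a regular point, so the constants $a_j(\lambda_\nu g)=\lambda_\nu^{-j}a_j(g)$ are bounded. This forces $a_j\equiv0$, and Corollary \ref{codim} contradicts the assumption on the singular set.
\end{proof}

\begin{remar}\rm
Theorems \ref{main1} and \ref{main2} do not extend to scalar-flat metrics. Indeed the Simanca metric is complete, non-flat and ALE, and it has $a_3=0$ \cite{LSZ}.
\end{remar}

For the proof of Theorem \ref{main3} we recall some known results on a Calabi--Yau variety $X$ with an ample line bundle $L$. By \cite{EGZ} there is a unique singular Ricci-flat metric $g_X$ in $c_1(L)$, which is smooth on the regular locus $X_{\rm reg}$.
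\begin{itemize}
\item[(A)] Let $\pi:M\to X$ be a projective crepant resolution and $\beta$ a \K class on $M$. As $s\to0^+$, the Ricci-flat metrics in the classes $\pi^*c_1(L)+s\beta$ converge smoothly to $g_X$ on compact subsets of $X_{\rm reg}$ \cite{To}.
\item[(B)] Let $(M_s,L_s)$ be a smoothing of $(X,L)$. As $s\to0$, the Ricci-flat metrics in $c_1(L_s)$ converge smoothly to $g_X$ on compact subsets of $X_{\rm reg}$, via local trivializations of the family \cite{RZ}.
\item[(C)] Near a quotient singularity of $X$, the metric $g_X$ is the quotient of a smooth \K metric on a uniformizing chart \cite{GPP} (see also \cite{LiT}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main3}]
Fix $j\geq2$ and consider the function
$$\Theta(t)=\int|da_j(g_t)|^2\,dV_{g_t},\qquad t\in\mathcal P,$$
whose zeros are the parameters for which $a_j$ is constant. Since $\mathcal P$ is connected, it is enough to show that:
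\begin{itemize}
\item[(a)] $\Theta$ is real analytic;
\item[(b)] $\Theta$ does not vanish identically.
\end{itemize}

To prove (a), fix $t_0\in\mathcal P$ and a large integer $h$. For $t$ near $t_0$ we identify the manifolds with a fixed smooth manifold, in such a way that three objects depend real analytically on $t$ in every $C^k$ norm: the complex structure $J_t$, a \K form $\omega_t$ in the prescribed class, and a volume form $\mu_t$ with zero Ricci form.

In case 1, $J_t$ and $\mu_t$ are fixed and $\omega_t$ is affine in $t$. In case 2, we embed the family in a projective space by a power of the polarization and write the nearby fibres as normal graphs over the fibre at $t_0$. We then take for $\omega_t$ a multiple of the restricted Fubini--Study form, and for $\mu_t$ the volume form of a holomorphic family of holomorphic $n$-forms.

The metric $g_t$ is obtained by solving
$$(\omega_t+dd^c_{J_t}u)^n=e^c\mu_t$$
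for $c\in\R$ and $u\in C^{h+2,1/2}$ of zero mean with respect to $\mu_{t_0}$. This equation is given by a real analytic map of Banach spaces with values in $C^{h,1/2}$. Its linearization in $(u,c)$ at the solution is a nonzero multiple of $(\dot u,\dot c)\mapsto\Delta\dot u-\dot c$, which is an isomorphism. By the analytic implicit function theorem and uniqueness of the Ricci-flat metric, $t\mapsto g_t$ is real analytic with values in $C^{h,1/2}$. For $h$ large this proves (a).

To prove (b), use (A) in case 1 and (B) in case 2. We obtain $t_\nu\in\mathcal P$ such that $g_{t_\nu}$ converges smoothly to $g_X$ on compact subsets of $X_{\rm reg}$. By (C), the hypotheses of Lemma \ref{orb} hold near a quotient singularity of $X$. Hence $\sup|a_j(g_{t_\nu})|\to\infty$. On the other hand $a_j(g_{t_\nu})$ stays bounded at a fixed point of $X_{\rm reg}$. So $a_j(g_{t_\nu})$ is not constant for large $\nu$.
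\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
Let $X\subset\CP^{n+1}$ be the zero set of
$$f=\sum_{a,b=0}^2Z_aZ_bA_{ab}(Z),$$
where $A_{ab}=A_{ba}$ are general forms of degree $n$. Let $\Pi=\{Z_0=Z_1=Z_2=0\}$. Blow up $\CP^{n+1}$ along $\Pi$, and denote by $E$ the exceptional divisor and by $\mathcal H$ the hyperplane class.

The strict transform $\tilde X$ is a general member of a base point free linear system in the class $n\mathcal H+2(\mathcal H-E)$, so it is smooth by Bertini's theorem. Thus the singular locus of $X$ is $\Pi$. It has codimension two in $X$, and so the hypersurface $X$ is normal. Since $\Pi$ has codimension three in $\CP^{n+1}$ and $X$ has multiplicity two along it, adjunction shows that $\tilde X\to X$ is crepant. Hence $X$ is a Calabi--Yau variety.

At a general point of $\Pi$ the matrix $(A_{ab})$ is nondegenerate. There $X$ is locally isomorphic to $\C^{n-2}\times\C^2/\mathbb Z_2$.

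For a general form $F$ of degree $n+2$ and small $s$, the hypersurfaces $\{f+sF=0\}$ form a smoothing of $X$. The space of smooth hypersurfaces of degree $n+2$ is connected, so case 2 of Theorem \ref{main3} applies with $j=n+1$. The assertion on the Szeg\H{o} kernel follows from the theorem of Lu and Tian \cite{LT} recalled in the introduction.
\end{proof}

\begin{thebibliography}{LZZ2}
\bibitem[BBS]{BBS} R. Berman, B. Berndtsson, J. Sj\"ostrand, \emph{A direct approach to Bergman kernel asymptotics for positive line bundles}, Ark. Mat. 46 (2008).
\bibitem[Cal]{Cal} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. 58 (1953).
\bibitem[CC]{CC} J. Cheeger, T. H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
\bibitem[CCT]{CCT} J. Cheeger, T. H. Colding, G. Tian, \emph{On the singularities of spaces with bounded Ricci curvature}, Geom. Funct. Anal. 12 (2002).
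\bibitem[CGT]{CGT} J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982).
\bibitem[CN]{CN} J. Cheeger, A. Naber, \emph{Regularity of Einstein manifolds and the codimension 4 conjecture}, Ann. of Math. 182 (2015).
\bibitem[CR]{CR} R. Conlon, F. Rochon, \emph{New examples of complete Calabi--Yau metrics on $\C^n$ for $n\geq3$}, Ann. Sci. \'Ec. Norm. Sup\'er. 54 (2021).
\bibitem[Cr]{Cr} S. Cristofori, \emph{Geometric quantization and TYCZ coefficients of hyperk\"ahler 4-manifolds}, arXiv:2609.24578.
\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math. Soc. 22 (2009).
\bibitem[En]{En} M. Engli\v{s}, \emph{The asymptotics of a Laplace integral on a K\"ahler manifold}, J. Reine Angew. Math. 528 (2000).
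\bibitem[EXX]{EXX} P. Ebenfelt, M. Xiao, H. Xu, \emph{Szeg\H{o} kernels and logarithmic flatness of K\"ahler metrics}, arXiv:2611.27099.
\bibitem[GPP]{GPP} H. Guenancia, C.-M. Pan, M. P\u{a}un, \emph{A note on orbifold regularity of canonical metrics}, arXiv preprint (2025).
\bibitem[Hi]{Hi} K. Hirachi, \emph{The second variation of the Bergman kernel of ellipsoids}, Osaka J. Math. 30 (1993).
\bibitem[J]{J} D. Joyce, \emph{Compact manifolds with special holonomy}, Oxford University Press, 2000.
\bibitem[Li]{Li} Y. Li, \emph{A new complete Calabi--Yau metric on $\C^3$}, Invent. Math. 217 (2019).
\bibitem[LiT]{LiT} C. Li, G. Tian, \emph{Orbifold regularity of weak K\"ahler--Einstein metrics}, Contemp. Math. 735 (2019).
\bibitem[Lo]{Lo} A. Loi, \emph{The Tian--Yau--Zelditch asymptotic expansion for real analytic K\"ahler metrics}, Int. J. Geom. Methods Mod. Phys. 1 (2004).
\bibitem[LSZ]{LSZ} A. Loi, F. Salis, F. Zuddas, \emph{Two conjectures on Ricci-flat K\"ahler metrics}, arXiv:1705.03908.
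\bibitem[LT]{LT} Z. Lu, G. Tian, \emph{The log term of the Szeg\H{o} kernel}, Duke Math. J. 125 (2004).
\bibitem[Lu]{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000).
\bibitem[LZZ1]{LZZ1} A. Loi, M. Zedda, F. Zuddas, \emph{Some remarks on the K\"ahler geometry of the Taub--NUT metrics}, Ann. Global Anal. Geom. 41 (2012).
\bibitem[LZZ2]{LZZ2} A. Loi, M. Zedda, F. Zuddas, \emph{Ricci flat Calabi's metric is not projectively induced}, arXiv:1912.05223.
\bibitem[RZ]{RZ} X. Rong, Y. Zhang, \emph{Continuity of extremal transitions and flops for Calabi--Yau manifolds}, J. Differential Geom. 89 (2011).
\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{Degenerations of $\C^n$ and Calabi--Yau metrics}, Duke Math. J. 168 (2019).
\bibitem[To]{To} V. Tosatti, \emph{Limits of Calabi--Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. 11 (2009).
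\bibitem[Xu]{Xu} H. Xu, \emph{A closed formula for the asymptotic expansion of the Bergman kernel}, Comm. Math. Phys. 314 (2012).
\bibitem[Ze]{Ze} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no. 6.
\bibitem[Zed]{Zed} M. Zedda, \emph{Stenzel's Ricci-flat Kaehler metrics are not projectively induced}, arXiv:1901.03129.
\end{thebibliography}

\end{document}
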